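\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setenumerate{label=(\alph*), font=\normalfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{A Lagrange theorem for non-commutative finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

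\begin{abstract}
Grothendieck asked whether a finite locally free group scheme of order $n$
is killed by $n$. Deligne proved this for commutative group schemes,
but it can fail in the non-commutative case.
We prove that, over an arbitrary base ring, the $n$th power of every point
has characteristic polynomial $(T-1)^d$ in every representation of rank $d$.
We also show that the $n$th power is trivial for every point with values
in a quotient of a domain by an integrally closed ideal.
Finally, we answer Grothendieck's question affirmatively for groups of
unitriangular $d \times d$ matrices whose order has no prime factor $\le d$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $R$ be a commutative ring and let $G$ be a finite locally free group
scheme over $R$.
The \emph{order} of $G$ is the rank $n$ of its coordinate ring.
We say that $G$ is \emph{killed by} an integer $m$ if $g^m=1$ for every
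$R$-algebra $S$ and every $g \in G(S)$.
Grothendieck asked whether Lagrange's theorem survives in this setting:
is $G$ always killed by $n$ \cite[VIII, 7.3.1]{SGA3}?

The answer is yes when $R$ is a field \cite[VII$_{\mathrm{A}}$, 8.5]{SGA3},
and hence when $R$ is reduced.
Deligne proved it for commutative $G$ over any ring \cite[\S1]{TateOort70}.
Schoof proved it for all $G$ over an Artin local ring of residue
characteristic $p$ whose maximal ideal satisfies
$\mathfrak{m}^p=p\mathfrak{m}=0$ \cite{Schoof01},
and Torti treated the deformations of an explicit family of
non-commutative group schemes \cite{Torti25}.
In general the answer is no: a group scheme of order $4$ that is not killed
by $4$ was recently made public by Mathew \cite{Mathew26}.
This leaves the problem of finding a form of Lagrange's theorem that holds
with no hypothesis on either $G$ or $R$.

\medskip

Our main result gives such a form.
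Characteristic polynomials cannot distinguish an $n$th power from the identity:

\begin{theorem}[cf.~Theorem~\ref{thm:main}] \label{thm:1}
Let $G$ be a finite locally free group scheme of order $n$ over a
commutative ring $R$, and let $\rho$ be a representation of $G$ of rank $d$.
For every $R$-algebra $S$ and every $g \in G(S)$, we have
\[
\det\left(T-\rho(g)^n\right) = (T-1)^d
\]
in $S[T]$.
\end{theorem}

In the language of Etingof and Gelaki \cite{EtingofGelaki02}, one might say
that the quasi-exponent of $G$ divides its order, although the exponent
need not.
The case $d=1$ already implies Deligne's theorem (Remark~\ref{rem:Deligne}).
The content of the statement is that it holds exactly, and not merely
modulo nilpotent elements or up to $n$-torsion.
For example, it shows that in characteristic $p$ a finite locally free
subgroup of $\GL_d$ with $d \le p$ is killed by $p$ times its order
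(Corollary~\ref{cor:linear}).

Next, we look for points whose $n$th power is actually trivial.
It turns out that a condition on the ring $S$ alone is enough:

\begin{theorem}[cf.~Theorem~\ref{thm:points}] \label{thm:2}
Let $G$ be a finite locally free group scheme of order $n$ over $R$.
Suppose that the $R$-algebra $S$ is isomorphic, as a ring, to the quotient
of a domain by an integrally closed ideal.
Then $g^n=1$ for every $g \in G(S)$.
\end{theorem}

This applies to $\ZZ/m\ZZ$, to every quotient of a Dedekind domain or a
valuation ring, and to $k[t_1,\ldots,t_r]/(t_1,\ldots,t_r)^m$ for any
field $k$.

Lastly, we obtain a class of non-commutative group schemes for which the
original question has a positive answer over every base:

\begin{theorem}[cf.~Theorem~\ref{thm:unitriangular}] \label{thm:3}
Let $G$ be a finite locally free closed subgroup scheme of order $n$ in the
group of upper unitriangular $d \times d$ matrices over $R$.
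Then $G$ is killed by $(d!)^{d+2}\,n$.
If every prime factor of $n$ is larger than $d$, then $G$ is killed by $n$.
\end{theorem}

These results fall short of a complete account of what remains of
Grothendieck's question.
We do not determine the least integer that kills all group schemes of
order $n$, and we do not decide whether $n$ itself suffices over
$\mathbb{F}_p$-algebras.

Here is an outline.
Section~\ref{sec:prelims} fixes notation and recalls the basic property of
the regular representation.
Section~\ref{sec:witt} contains the facts about Witt vectors that we need,
including a lemma on annihilators in $\delta$-rings which drives the main
argument.
In Section~\ref{sec:points}, we extend Deligne's norm argument and prove
Theorem~\ref{thm:2}.
Theorem~\ref{thm:1} is proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:3} in Section~\ref{sec:unitriangular}.
In Section~\ref{sec:examples}, we spell out the case of order $4$ and see
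that Theorems~\ref{thm:1} and~\ref{thm:2} cannot be strengthened in the
obvious ways.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $G=\operatorname{Spec} A$ is a group scheme over a commutative
ring $R$, and $A$ is a locally free $R$-module of constant rank $n$.
Unadorned tensor products are over $R$.
A \emph{representation of rank $d$} is a homomorphism $\rho : G \to \GL(U)$,
where $U$ is a locally free $R$-module of rank $d$.

\subsection{Reductions} \label{sec:reductions}

A point of $G(S)$ is the same thing as a section of the base change $G_S$.
Thus, in proving statements about all points of all group schemes, we may
assume that $g \in G(R)$.
An equality in $R$ can be checked after localizing at each maximal ideal,
so we may also assume that $R$ is local.
Then $A$ and $U$ are free.
If $\mathfrak{m}$ is the maximal ideal, then $R$ is a subring of the local
ring $R[t]_{\mathfrak{m}R[t]}$.
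We may therefore assume that the residue field is infinite whenever this is
convenient.

\subsection{The regular representation}

For $g \in G(R)$, let $\sigma_g$ be the $R$-algebra automorphism of $A$
given by right translation:
\[
(\sigma_g f)(x) = f(xg).
\]
We have $\sigma_{gh}=\sigma_g\sigma_h$, and the construction commutes with
base change.
It defines the \emph{regular representation}, which has rank $n$.
It is faithful because $(\sigma_g f)(1)=f(g)$.

The following standard fact is the only property of $G$ that enters the
Witt vector computation below.

\begin{lemma} \label{lem:absorb}
For every representation $\rho : G \to \GL(U)$ and every $g \in G(R)$, the
automorphisms $\sigma_g \otimes \rho(g)$ and $\sigma_g \otimes 1$ of
$A \otimes U$ are conjugate.
\end{lemma}

\begin{proof}
View elements of $A \otimes U$ as $U$-valued functions on $G$, and define an
automorphism $\iota$ by $(\iota f)(x)=\rho(x)^{-1}f(x)$.
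The value of $(\sigma_g \otimes \rho(g))(\iota f)$ at $x$ is
\[
\rho(g)\rho(xg)^{-1}f(xg) = \rho(x)^{-1}f(xg),
\]
which is also the value of $\iota((\sigma_g \otimes 1)f)$ at $x$.
\end{proof}

Taking traces in Lemma~\ref{lem:absorb}, we find
\begin{equation} \label{eq:trace}
\tr(\sigma_g)\left(\tr\rho(g)-\operatorname{rank}\rho\right)=0 .
\end{equation}
If $R$ is local and $g$ is trivial modulo $\mathfrak{m}$, then
$\tr(\sigma_g) \equiv n \pmod{\mathfrak{m}}$.
We can then cancel the first factor when $n$ is invertible, but not
otherwise.
In the remaining case, we will lift \eqref{eq:trace} to the ring of Witt
vectors, where the factors of $p$ can be removed one at a time.

\section{Witt vectors}
\label{sec:witt}

In this section, $p$ is a fixed prime.

\subsection{Annihilators in $\delta$-rings}

The notion of a $\delta$-ring is due to Joyal \cite{Joyal85}; see also
\cite[\S2]{BhattScholze22}.
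It is a commutative ring $B$ with a map $\delta : B \to B$ such that
$\delta(0)=\delta(1)=0$ and
\begin{align*}
\delta(x+y) &= \delta(x)+\delta(y)
 -\sum_{i=1}^{p-1}\frac{1}{p}\binom{p}{i}x^iy^{p-i},\\
\delta(xy) &= x^p\delta(y)+y^p\delta(x)+p\,\delta(x)\delta(y).
\end{align*}
The map $\varphi(x):=x^p+p\,\delta(x)$ is a ring endomorphism that commutes
with $\delta$.
In terms of $\varphi$, the product rule reads
\begin{equation} \label{eq:product}
\delta(xy)=x^p\delta(y)+\varphi(y)\delta(x).
\end{equation}
On a torsion-free ring, giving $\delta$ is equivalent to giving a ring
endomorphism $\varphi$ that lifts the Frobenius modulo $p$.
A homomorphism between torsion-free $\delta$-rings commutes with $\delta$
as soon as it commutes with $\varphi$.
The initial $\delta$-ring is $\ZZ$, with $\delta(m)=(m-m^p)/p$.
In particular,
\begin{equation} \label{eq:valuation}
v_p(\delta(m))=v_p(m)-1
\end{equation}
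for every nonzero integer $m$ divisible by $p$.

The next lemma is in the spirit of the familiar observation that $\varphi$
kills the $p$-torsion of a $\delta$-ring over $\ZZ_{(p)}$
\cite[\S2]{BhattScholze22}.

\begin{lemma} \label{lem:annihilator}
Let $B$ be a $\delta$-ring, let $x \in B$, and let $Y \subseteq B$ be a
subset with $\delta(Y) \subseteq Y$.
If $xY=0$, then
\[
\delta^i(x)\,\varphi^i(Y)=0
\]
for every $i \ge 0$, where $\delta^i$ and $\varphi^i$ denote iterates.
\end{lemma}

\begin{proof}
Let $y \in Y$.
Both $xy$ and $x\delta(y)$ vanish, so \eqref{eq:product} gives
$\delta(x)\varphi(y)=0$.
Since $\varphi$ commutes with $\delta$, the set $\varphi(Y)$ is again stable
under $\delta$.
Hence the pair $(\delta(x),\varphi(Y))$ satisfies the same hypotheses as
$(x,Y)$, and we conclude by induction.
\end{proof}

\subsection{The Witt vector of a matrix}

Let $W(R)$ be the ring of $p$-typical Witt vectors of $R$, with ghost
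homomorphisms
\[
w_i : W(R) \to R, \qquad
w_i(a_0,a_1,\ldots)=\sum_{j=0}^i p^j a_j^{p^{i-j}} .
\]
If $R$ is torsion-free, then the $w_i$ are jointly injective.
By \cite{Joyal85}, the ring $W(R)$ is a $\delta$-ring, functorially in $R$,
and $\varphi$ is the Witt vector Frobenius.
Thus $w_i \circ \varphi = w_{i+1}$.

We now recall a $p$-typical version of a construction of Almkvist
\cite{Almkvist74}.
Give $\ZZ[X]=\ZZ[X_1,\ldots,X_d]$ the $\delta$-structure with
$\varphi(X_j)=X_j^p$.
The symmetric polynomials form a $\delta$-subring
\[
\Lambda_d = \ZZ[e_1,\ldots,e_d],
\]
where the $e_r$ are the elementary symmetric polynomials.
The ring homomorphism $\ZZ[X] \to W(\ZZ[X])$ sending $X_j$ to
$(X_j,0,0,\ldots)$ commutes with $\varphi$ and with permutations of the
variables.
It therefore restricts to a homomorphism of $\delta$-rings
$\theta : \Lambda_d \to W(\Lambda_d)$, and
\[
w_i(\theta(h)) = h\bigl(X_1^{p^i},\ldots,X_d^{p^i}\bigr).
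\]

\begin{definition}
Let $f$ be an endomorphism of a free $R$-module of rank $d$.
It determines a ring homomorphism $\Lambda_d \to R$ with
$e_r \mapsto \tr(\wedge^r f)$.
We write
\[
\theta_f : \Lambda_d \xrightarrow{\theta} W(\Lambda_d) \to W(R)
\]
for the resulting homomorphism of $\delta$-rings, and we set
$\ch(f):=\theta_f(e_1)$.
\end{definition}

By construction, $\ch(f)$ depends only on the characteristic polynomial of
$f$, and its formation commutes with base change.

\begin{lemma} \label{lem:ch}
Let $f$ and $f'$ be endomorphisms of free $R$-modules of finite rank.
\begin{enumerate}
\item $w_i(\ch(f))=\tr(f^{p^i})$ for all $i \ge 0$.
\item $\ch(f \otimes f')=\ch(f)\ch(f')$.
\item $\theta_f(e_r)=\ch(\wedge^r f)$.
\item If $f$ has characteristic polynomial $(T-1)^d$, then $\ch(f)=d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first three statements, it is enough to treat generic matrices over
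a polynomial ring over $\ZZ$.
Then $w_i(\theta_f(h))$ is the value of $h$ at the $p^i$th powers of the
eigenvalues of $f$.
This proves (a), and it shows that the two sides of (b) and of (c) have the
same ghost components.
They are equal because the ring is torsion-free.
For (d), we may replace $f$ by the identity matrix over $\ZZ$ and apply (a).
\end{proof}

\section{Points killed by the order}
\label{sec:points}

Deligne's proof \cite[\S1]{TateOort70} takes the norm of an invertible
eigenfunction of translation.
We show that such an eigenfunction exists as soon as the one point $g$ lies
in a suitable commutative algebra, even if the rest of $G$ does not.

\begin{proposition} \label{prop:summand}
Let $\rho : G \to \GL(U)$ be a representation and let $g \in G(R)$.
Suppose that $\rho(g)$ lies in a commutative $R$-subalgebra $C$ of $\End(U)$
that is a direct summand as an $R$-module.
Then $\rho(g)^n=1$.
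\end{proposition}

\begin{proof}
By Section~\ref{sec:reductions}, we may assume that $R$ is local with
infinite residue field $\kappa$.
Write $E=\End(U)$ and $\gamma=\rho(g)$, and let $r$ be the rank of $C$.
By the Cayley--Hamilton theorem, $\gamma$ is a unit of $C$.

The ring $A$ has finitely many maximal ideals $\mathfrak{q}$, and their
residue fields $\kappa(\mathfrak{q})$ are finite extensions of $\kappa$.
Since $\kappa$ is infinite, we have the following principle:
\begin{itemize}
\item[$(\ast)$] If a polynomial in $A[t_1,\ldots,t_s]$ is nonzero modulo
every $\mathfrak{q}$, then its value at some point of $R^s$ is a unit of $A$.
\end{itemize}

Let $\sigma=\sigma_g$ act on $A \otimes E$ through the first factor.
Let $\xi \in (A \otimes E)^\times$ be the function $x \mapsto \rho(x)$, so
that $\sigma(\xi)=\xi\gamma$.
Consider
\[
M := \xi \cdot (A \otimes C) \subseteq A \otimes E .
\]
This is a free $A$-module of rank $r$ and a direct summand of $A \otimes E$.
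We have $\sigma(M)=M$ because $\gamma \in C^\times$.

We first find a $\sigma$-invariant basis of $M$.
For an $R$-linear map $\pi : E \to R^r$, the determinant of the induced map
$\pi_A : M \to A^r$ is a polynomial over $A$ in the matrix entries of $\pi$.
It is nonzero modulo each $\mathfrak{q}$, since
$M \otimes_A \kappa(\mathfrak{q})$ is a subspace of dimension $r$ in
$E \otimes \kappa(\mathfrak{q})$.
By $(\ast)$, we can choose $\pi$ so that $\pi_A : M \to A^r$ is an
isomorphism.
This isomorphism commutes with $\sigma$.
Therefore the preimages $m_1,\ldots,m_r \in M$ of the standard basis vectors
are fixed by $\sigma$.

Write $m_i=\xi c_i$, where $c_1,\ldots,c_r$ is an $A$-basis of $A \otimes C$.
The determinant of multiplication by $\sum t_ic_i$ on $A \otimes C$ is a
polynomial over $A$ in $t_1,\ldots,t_r$.
It is nonzero modulo each $\mathfrak{q}$, since $1$ is an $A$-linear
combination of the $c_i$.
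By $(\ast)$ again, there are $t_i \in R$ such that $c=\sum t_ic_i$ is a unit
of $A \otimes C$.
The element $\xi c$ is fixed by $\sigma$, which means that
\[
c = \gamma\,\sigma(c).
\]

Now $A \otimes C$ is a commutative $C$-algebra, free of rank $n$, and
$\sigma$ is a $C$-algebra automorphism.
Hence the norm $\Nm : A \otimes C \to C$ satisfies
$\Nm(\sigma(c))=\Nm(c)$ and $\Nm(\gamma)=\gamma^n$.
We obtain $\Nm(c)=\gamma^n\Nm(c)$.
As $\Nm(c)$ is a unit, $\gamma^n=1$.
\end{proof}

Over a quotient of a valuation ring, the hypothesis holds for every matrix.

\begin{lemma} \label{lem:valuation}
Let $V$ be a valuation ring and let $\mathfrak{a}$ be an ideal of $V$.
Every element of $M_d(V/\mathfrak{a})$ lies in a commutative subalgebra that
is a direct summand.
\end{lemma}

\begin{proof}
Lift the matrix to $f \in M_d(V)$, and let $K$ be the fraction field of $V$.
The algebra $C=K[f] \cap M_d(V)$ is commutative and contains $f$.
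The $V$-module $M_d(V)/C$ is finitely generated and torsion-free, hence
free.
So $C$ is a direct summand of $M_d(V)$, and $C/\mathfrak{a}C$ is the
required subalgebra.
\end{proof}

\begin{theorem} \label{thm:points}
Let $P$ be a domain and let $J$ be an integrally closed ideal of $P$.
For any $R$-algebra structure on $S=P/J$, every $g \in G(S)$ satisfies
$g^n=1$.
\end{theorem}

\begin{proof}
The integral closure of $J$ is the intersection of the ideals $JV \cap P$,
where $V$ runs over the valuation rings of the fraction field of $P$ that
contain $P$ \cite[\S6.8]{SwansonHuneke06}.
Thus $S$ embeds in the product of the rings $V/JV$, and we may assume that
$S$ is a nonzero quotient of a valuation ring.
Then $S$ is local, so $A \otimes S$ is free.
Apply Lemma~\ref{lem:valuation} and Proposition~\ref{prop:summand} to the
regular representation of $G_S$.
We get $\sigma_g^n=1$, and so $g^n=1$.
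\end{proof}

\begin{remark}
Only the matrix $\sigma_g$ is lifted to $V$ in this proof.
The group scheme $G_S$ need not lift.
Note also that the theorem does not say that $G_S$ is killed by $n$, since
that would require the same conclusion for points with values in every
$S$-algebra.
\end{remark}

\section{Characteristic polynomials}
\label{sec:main}

We begin with a refinement of \eqref{eq:trace}, valid for any prime $p$.
The case $i=0$ is \eqref{eq:trace} for the representation $\wedge^r\rho$.

\begin{proposition} \label{prop:levels}
Suppose $R$ is local.
Let $\rho$ be a representation of rank $d$, let $h \in G(R)$, and put
$x=\ch(\sigma_h) \in W(R)$.
Then
\[
w_0\bigl(\delta^i(x)\bigr) \cdot
\left( \tr\bigl(\wedge^r\rho(h)^{p^i}\bigr)-\binom{d}{r} \right)=0
\]
for all $i \ge 0$ and $1 \le r \le d$.
\end{proposition}

\begin{proof}
Let $I$ be the kernel of the homomorphism $\Lambda_d \to \ZZ$ that sends
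every $X_j$ to $1$.
This is a homomorphism of $\delta$-rings, so $\delta(I) \subseteq I$.
The ideal $I$ is generated by the elements $e_r-\binom{d}{r}$.

Let $f=\rho(h)$.
By Lemma~\ref{lem:absorb}, applied to $\wedge^r\rho$, the endomorphisms
$\sigma_h \otimes \wedge^r f$ and $\sigma_h \otimes 1$ have the same
characteristic polynomial.
By Lemma~\ref{lem:ch}, this gives
\[
x\,\theta_f(e_r) = \ch(\sigma_h \otimes \wedge^r f)
= \ch(\sigma_h \otimes 1) = \binom{d}{r}x .
\]
Since $\theta_f$ is a ring homomorphism, $x$ annihilates
$Y:=\theta_f(I)$.
Since $\theta_f$ commutes with $\delta$, we have $\delta(Y) \subseteq Y$.
Lemma~\ref{lem:annihilator} now yields
\[
\delta^i(x)\cdot\varphi^i\left(\ch(\wedge^r f)-\binom{d}{r}\right)=0 .
\]
Apply $w_0$, using $w_0 \circ \varphi^i=w_i$ and Lemma~\ref{lem:ch}(a).
\end{proof}

It remains to see that the first factor becomes a unit at the right moment.

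\begin{theorem} \label{thm:main}
Let $\rho$ be a representation of $G$ of rank $d$.
For every $R$-algebra $S$ and every $g \in G(S)$, the characteristic
polynomial of $\rho(g)^n$ is $(T-1)^d$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:reductions}, we may assume that $S=R$ is local, with
residue field $\kappa$.
We must show that
\begin{equation} \label{eq:goal}
\tr\bigl(\wedge^r\rho(g)^n\bigr)=\binom{d}{r}
\qquad (1 \le r \le d).
\end{equation}
By Theorem~\ref{thm:points}, the image of $g^n$ in $G(\kappa)$ is trivial.

Suppose $\kappa$ has characteristic $0$.
Then $\tr(\sigma_{g^n})$ is a unit, because its image in $\kappa$ is $n$.
Applying \eqref{eq:trace} to $g^n$ and $\wedge^r\rho$ gives \eqref{eq:goal}.

Now suppose $\kappa$ has characteristic $p>0$.
Write $n=p^km$ with $m$ prime to $p$.
Set $h=g^m$ and $x=\ch(\sigma_h)$.
Over $\kappa$ we have $\sigma_h^{p^k}=1$, so the reduction of $\sigma_h$ has
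characteristic polynomial $(T-1)^n$.
By Lemma~\ref{lem:ch}(d), the image of $x$ in $W(\kappa)$ is the
integer $n$.

The maps $W(R) \to W(\kappa)$ and $\ZZ \to W(\kappa)$ both commute with
$\delta$.
Therefore the image of $w_0(\delta^k(x))$ in $\kappa$ is the class of the
integer $\delta^k(n)$.
By \eqref{eq:valuation}, this integer is prime to $p$.
Hence $w_0(\delta^k(x))$ is a unit of $R$.
Since $h^{p^k}=g^n$, Proposition~\ref{prop:levels} with $i=k$ gives
\eqref{eq:goal}.
\end{proof}

\begin{remark} \label{rem:Deligne}
Suppose $G$ is commutative, so that the dual algebra $A^\vee$ is commutative.
The base change of $G$ to $A^\vee$ has a tautological character, which sends
$g \in G(R)$ to the evaluation functional $g \in (A^\vee)^\times$.
For this character, Theorem~\ref{thm:main} says that $g^n=1$.
Thus the theorem contains Deligne's.
\end{remark}

\begin{corollary} \label{cor:linear}
Suppose $p^s=0$ in $R$, where $p$ is prime and $s \ge 1$.
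Suppose $G$ is a closed subgroup scheme of $\GL_d$, and let $q$ be a power of
$p$ with $q \ge d$.
Then $G$ is killed by $p^{s-1}qn$.
\end{corollary}

\begin{proof}
For any point $g$, write $g^n=1+N$.
By Theorem~\ref{thm:main} and the Cayley--Hamilton theorem, $N^d=0$.
For $0<j<q$, the binomial coefficient $\binom{p^{s-1}q}{j}$ is divisible by
$p^s$.
Hence $(1+N)^{p^{s-1}q}=1$.
\end{proof}

\section{Unitriangular groups}
\label{sec:unitriangular}

Theorem~\ref{thm:main} gives no information about a unitriangular
representation.
For these we use a different symmetry.
Besides translations, the scheme $G$ has the automorphisms $x \mapsto x^t$
for $t$ prime to $n$, and in a unitriangular representation they depend
polynomially on $t$.

\begin{lemma} \label{lem:power}
Let $g \in G(R)$, let $t$ be an integer prime to $n$, and let $f \in A$.
The functions $f$ and $x \mapsto f(gx^t)$ have the same image under the trace
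$\Tr : A \to R$.
\end{lemma}

\begin{proof}
The trace is invariant under $R$-algebra automorphisms of $A$.
So it suffices to show that $x \mapsto x^t$ is an automorphism of the scheme
$G$.
Since $A$ is finite locally free, this can be checked over the residue fields
of $R$.
Over a field, a group scheme of order $n$ is killed by $n$
\cite[VII$_{\mathrm{A}}$, 8.5]{SGA3}.
The inverse is then $x \mapsto x^{t'}$, where $tt' \equiv 1 \pmod n$.
\end{proof}

\begin{theorem} \label{thm:unitriangular}
Suppose $G$ is a closed subgroup scheme of the group of upper unitriangular
$d \times d$ matrices over $R$.
Then $G$ is killed by $(d!)^{d+2}\,n$.
If every prime factor of $n$ is larger than $d$, then $G$ is killed by $n$.
\end{theorem}

\begin{proof}
We may assume that $n>1$, so that $d \ge 2$, and that $g \in G(R)$ with $R$
local.
The closed fiber of $G$ is a successive extension of finite subgroup schemes
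of $\mathbb{G}_a$.
Hence the residue field has characteristic $p>0$, and $n$ is a power of $p$.

Let $L=\operatorname{lcm}\{1,\ldots,d-1\}$.
For a unitriangular matrix $x$, put
\[
\ell(x) := \sum_{j=1}^{d-1} (-1)^{j-1}\frac{L}{j}(x-1)^j ,
\]
an integral version of $L\log x$.
We have $\ell(x^{-1})=-\ell(x)$ and, for an integer $m$,
\begin{equation} \label{eq:exp}
x^m = 1+\sum_{j=1}^{d-1} \frac{m^j}{L^j\,j!}\,\ell(x)^j ,
\end{equation}
provided that the coefficients in \eqref{eq:exp} lie in $\ZZ_{(p)}$.
Indeed, both identities can be checked in the torsion-free ring
$\ZZ_{(p)}[x]/(x-1)^d$, and hence after tensoring with $\mathbb{Q}$.

Now let $x \in G(A)$ be the universal point.
Applying $\Tr : A \to R$ to each matrix entry, define
\[
\tau := \Tr \ell(x), \qquad F(t) := \Tr \ell(gx^t) \quad (t \in \ZZ).
\]
These are elements of $M_d(R)$.
By Lemma~\ref{lem:power}, $F(t)=\tau$ whenever $t$ is prime to $p$.
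The same lemma, applied to $x \mapsto x^{-1}$, gives $2\tau=0$.
On the other hand,
\[
F(0)=n\,\ell(g).
\]

We have $x^t=\sum_{j<d}\binom{t}{j}(x-1)^j$.
Expand $\ell(gx^t)$ as a non-commutative polynomial in $g-1$ and $x-1$.
The coefficient of a monomial of length $j$ is an integer-valued polynomial
in $t$ of degree at most $j$, and monomials of length at least $d$ vanish.
It follows that
\begin{equation} \label{eq:poly}
F(t)=\sum_{j=0}^{d-1}\binom{t}{j}F_j
\end{equation}
for some matrices $F_j \in M_d(R)$.
We use this to interpolate $F(0)$.

Suppose first that $p>d$.
By \eqref{eq:poly}, the $d$th finite difference of $F$ vanishes.
The integers $1,\ldots,d$ are prime to $p$, so
\[
F(0)=\sum_{t=1}^{d}(-1)^{t-1}\binom{d}{t}F(t)=\tau .
\]
Moreover $\tau=0$, since $p$ is odd.
Thus $n\,\ell(g)=0$.
As $d!$ is invertible in $\ZZ_{(p)}$, we may take $m=n$ in \eqref{eq:exp},
and we obtain $g^n=1$.

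Suppose now that $p \le d$.
Lagrange interpolation at the points $1+pi$, for $0 \le i<d$, gives
\[
f(0)=\sum_{i=0}^{d-1}\lambda_i f(1+pi), \qquad
\lambda_i=\prod_{\substack{0 \le j<d\\ j \ne i}}\frac{1+pj}{p(j-i)},
\]
for every $f \in \mathbb{Q}[t]$ of degree less than $d$.
We have $\sum\lambda_i=1$.
The denominator of each $\lambda_i$ divides $p^{d-1}(d-1)!$, and hence
divides $(d!)^d$.
Clear denominators and apply the formula to each binomial coefficient in
\eqref{eq:poly}.
This gives
\[
(d!)^d\,n\,\ell(g)=(d!)^d\,F(0)=(d!)^d\,\tau=0 .
\]
For $m=(d!)^{d+2}\,n$, each coefficient $m^j/(L^jj!)$ in \eqref{eq:exp} is an
integer multiple of $(d!)^d\,n$.
Therefore $g^m=1$.
\end{proof}

\begin{remark}
If $pR=0$ and $p \ge d$, then the whole unitriangular group is killed by $p$.
The theorem is of interest when $p \ne 0$ in $R$.
Unlike the bound in Corollary~\ref{cor:linear}, it does not depend on the
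characteristic of the ring.
We have not tried to optimize the constant $(d!)^{d+2}$.
\end{remark}

\section{Examples}
\label{sec:examples}

\subsection{Group schemes of order four}

Suppose $R$ is local of residue characteristic $2$, and suppose $n=4$.
For $p=2$ we have $\delta(e_1)=-e_2$ in $\Lambda_d$, so
$\delta(\ch(f))=-\ch(\wedge^2f)$.
Since signs do not affect annihilators, two applications of
Lemma~\ref{lem:annihilator} lead to the relations
\begin{align*}
\tr(\sigma_g)\cdot\bigl(\tr\rho(g)-d\bigr)&=0,\\
\tr(\wedge^2\sigma_g)\cdot\bigl(\tr\rho(g)^2-d\bigr)&=0,\\
\tr(\wedge^2\wedge^2\sigma_g)\cdot\bigl(\tr\rho(g)^4-d\bigr)&=0
\end{align*}
for every $g \in G(R)$ and every representation $\rho$ of rank $d$.
The modules $A$, $\wedge^2A$ and $\wedge^2\wedge^2A$ have ranks $4$, $6$ and
$15$.
Since $\sigma_g$ is unipotent over the residue field and $15$ is odd, the
first factor in the last line is a unit.
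In the first two lines it is not.

\subsection{A group scheme not killed by its order}

We recall the example of \cite{Mathew26}.
Let
\[
R=\ZZ[a,b]/(a^3,\ b^3,\ a^2b+2).
\]
In this ring $2a=2b^2=4=0$.
However, $2b \ne 0$, because in $\mathbb{Q}[a,b]/(a^3,b^3)$ the quotient
$2b/(2+a^2b)=b-\tfrac12a^2b^2$ does not have integer coefficients.
Let
\[
A=R[u,v]/(u^2-abu+b^2v,\ v^2-a^2v),
\]
which is free with basis $1,u,v,uv$, and put $\lambda=(1+au)(1+bv)$.
The law
\[
(u,v)\cdot(u',v')=(u+\lambda u',\ v\lambda'+v')
\]
makes $G=\operatorname{Spec}A$ a group scheme of order $4$, on which
$\lambda$ is a character.
Thus
\[
\rho=\begin{pmatrix}\lambda & u\\ 0 & 1\end{pmatrix}
\]
is a representation of rank $2$.
One computes $\lambda^2=1+2bv$ and $2(1+\lambda)=2bv$.
For the universal point $g \in G(A)$, this gives
\[
\rho(g)^4
=\begin{pmatrix}\lambda^4 & (1+\lambda)(1+\lambda^2)u\\ 0 & 1\end{pmatrix}
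=\begin{pmatrix}1 & 2buv\\ 0 & 1\end{pmatrix}.
\]
This matrix has characteristic polynomial $(T-1)^2$, but it is not the
identity.
So the conclusion of Theorem~\ref{thm:main} cannot be replaced by
$\rho(g)^n=1$, even for $d=2$, and some hypothesis on $S$ is needed in
Theorem~\ref{thm:points}.

\begin{remark}
One can see directly why this example is invisible to quotients of valuation
rings.
In such a quotient, one of the images of $a$ and $b$ divides the other.
Then $2b=-a^2b^2$ is a multiple of $a^3$ or of $b^3$, and so it vanishes.
\end{remark}

\end{document}
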